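\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=614pt,width=400pt,tmargin=117pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}

\title[Supercritical drifts in the Stokes system]
{On the Stokes system with supercritical divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the energy inequality is the only constraint which survives in the Stokes system with a supercritical divergence-free drift. In dimensions $n\geq3$, a semigroup on solenoidal vector fields is a limit of Stokes evolutions with smooth time-independent drifts if and only if it satisfies this inequality. An analogous condition characterizes the norm limits of the stationary Green operators. All such semigroups occur as blow-up limits for a single drift, which exceeds the critical bound $|x|^{-1}$ by an arbitrarily slowly growing factor. In dimension $3$, we also construct a small drift in the energy class of the Navier-Stokes equations whose rescalings reproduce every continuous path obeying the energy inequality.
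\end{abstract}

\maketitle

\section{Introduction}

\subsection{De Giorgi-Nash-Moser theory and the pressure}

Nash \cite{nash} proved his continuity estimate with applications to fluids in mind. The strategy is to regard the velocity $u$ as a given coefficient and to prove linear estimates which use very little information about it. For the scalar equation
\begin{equation}\label{scalar}
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0,\qquad \divr u=0,
\end{equation}
the reach of this strategy is well understood. The natural scaling of the drift is
\[
u_r(x,t):=r\,u(rx,r^2t).
\]
A norm is critical if it is invariant under this scaling, and supercritical if $\|u_r\|\to\infty$ as $r\to0$. Solutions are H\"older continuous for drifts in the critical space $L^\infty_t\mathrm{BMO}^{-1}_x$, by Friedlander and Vicol \cite{fv} and Seregin, Silvestre, \v{S}ver\'ak and Zlato\v{s} \cite{sssz}. Continuity can fail for supercritical drifts \cite{sssz,svz,filonov}. In particular, Wu \cite{wu} showed that it fails for time-independent drifts in $L^{n-\lambda}(\R^n)$, $n\geq3$, and for a toy model of the axi-symmetric Navier-Stokes equations. Much else survives, however. The maximum principle and Nash's upper bound are independent of the drift, and local boundedness holds far into the supercritical range; see Albritton and Dong \cite{ad}.

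If the same strategy is applied to the velocity of an incompressible fluid, it leads to the Stokes system with drift, or Oseen system,
\begin{equation}\label{oseen}
\partial_t v-\Delta v+(u\cdot\nabla)v+\nabla p=0,\qquad \divr v=\divr u=0.
\end{equation}
The Navier-Stokes equations are the case $u=v$. For every smooth bounded drift one has the energy inequality
\begin{equation}\label{energy}
\|v(t)\|_2^2+2\int_s^t\|\nabla v(\tau)\|_2^2\,d\tau\leq\|v(s)\|_2^2,\qquad s\leq t.
\end{equation}
Silvestre and Vicol \cite{sv} proved H\"older estimates for \eqref{oseen} under scale-invariant assumptions on $u$. The bounds available for the Navier-Stokes equations are supercritical, so one would like to know which further estimates remain true in that regime. A counterexample excludes one estimate at a time. The goal of this paper is to treat them all at once, by determining the possible limits of \eqref{oseen}.

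\subsection{The parabolic system}

Let $\Omega\subset\R^n$ be open and connected. We write $\D$ for the space of real, smooth, divergence-free vector fields with compact support in $\Omega$, and $H$ and $V$ for its closures in $L^2$ and $H^1$. Thus $V\subset H\subset V'$ with dense inclusions, and $\langle\cdot,\cdot\rangle$ denotes both the $L^2$ product and the duality pairing. An element of $H^{-1}(\Omega)$ defines an element of $V'$ with no larger norm, and gradients of test functions define the zero element. For $u\in\D$, set
\[
L_uv:=-\Delta v+(u\cdot\nabla)v\in V',\qquad v\in V.
\]
Let $S^u_t$ be the contraction semigroup on $H$ which solves \eqref{oseen} with zero boundary values.

We call a strongly continuous linear semigroup $S_t$ on $H$ \emph{admissible} if, for every $f\in H$, the path $v(t)=S_tf$ belongs to $L^2_{\mathrm{loc}}([0,\infty);V)$ and satisfies \eqref{energy}. Convergence of semigroups means convergence of each orbit in $H$, uniformly on bounded time intervals. The first contribution of this paper is the following classification.

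\begin{theorem}\label{thm_parabolic}
Let $n\geq3$. A strongly continuous semigroup on $H$ is a limit of semigroups $S^{u_j}$ with time-independent drifts $u_j\in\D$ if and only if it is admissible.
\end{theorem}

\begin{remark}
The admissible semigroups include those of $\partial_tv-\Delta v+Av+\nabla p=0$, where $A$ is \emph{any} bounded operator on $H$ with $\langle Av,v\rangle\geq0$. The operator $A$ may couple distant points, different components and different frequencies arbitrarily. The pressure is essential here: without it, every $L^q$ norm of $v$ would be non-increasing, and this property would pass to the limit.
\end{remark}

The drifts in Theorem \ref{thm_parabolic} are large. The next result shows that the slightest departure from criticality leaves room for all of them. For a divergence-free $u\in L^2(\R^n)+L^\infty(\R^n)$, a \emph{Leray-Hopf solution} of \eqref{oseen} is a weak solution which is weakly continuous in $H$, belongs to $L^2_{\mathrm{loc}}([0,\infty);V)$, and satisfies \eqref{energy} for $s=0$ and all $t$. Such solutions exist by approximation of the drift. We do not need them to be unique.

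\begin{theorem}\label{thm_universal}
Let $\Omega=\R^n$, $n\geq3$, and let $\omega$ be a positive function with $\omega(s)\to\infty$ as $s\to0$. There is a time-independent divergence-free drift $u$, supported in the unit ball and smooth outside the origin, such that
\[
|u(x)|\leq\frac{\omega(|x|)}{|x|},\qquad u\in L^{n-\lambda}(\R^n)\ \text{ for all }\lambda\in(0,n-1],
\]
and the following holds. For every admissible semigroup $S_t$ there are $r_j\to0$ such that, for every $f\in H$, any Leray-Hopf solutions with drifts $u_{r_j}$ and initial value $f$ converge to $S_tf$ in $H$, uniformly on bounded time intervals.
\end{theorem}

Consequently, a scale-invariant estimate which holds for this one drift, and is stable under such limits, holds for every admissible semigroup. In this precise sense it is a consequence of \eqref{energy}. This behavior is generic; see Remark \ref{generic}.

The closest earlier results that we know are the closure theorems of Camar-Eddine and Seppecher. They showed that the limits of scalar diffusion energies in dimensions $n\geq3$ are the Dirichlet forms \cite{cs1}, whereas three-dimensional elastic energies can approximate any non-negative lower semicontinuous quadratic form vanishing on rigid motions \cite{cs2}. Those theorems concern symmetric operators whose leading coefficients are free. In \eqref{oseen} the viscosity is fixed, and only a skew-symmetric transport term is at our disposal. We borrow from \cite{cs1,cs2} the general idea of decomposing a force into elementary interactions and transmitting them along thin fibers. The use of two correlated oscillations to produce a prescribed flux is familiar from convex integration, for example from Modena and Sz\'ekelyhidi \cite{ms}.

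\subsection{The elliptic system}

Suppose that $\Omega$ is bounded. For $f\in H$, let $G_uf\in V$ be the solution of
\[
-\Delta v+(u\cdot\nabla)v+\nabla p=f,\qquad\divr v=0.
\]
Our second contribution describes the limits of these Green operators.

\begin{theorem}\label{thm_elliptic}
Let $n\geq3$ and let $\Omega$ be bounded. A bounded linear operator $G$ on $H$ is a limit in operator norm of operators $G_{u_j}$, $u_j\in\D$, if and only if $G(H)\subset V$ and
\begin{equation}\label{energy_elliptic}
\|\nabla Gf\|_2^2\leq\langle f,Gf\rangle\qquad\text{for all }f\in H.
\end{equation}
\end{theorem}

For example, take any $v\in V$ with $\|v\|_2=1$ and any $\mu\geq\|\nabla v\|_2^2$. The operator $Gf=\mu^{-1}\langle f,v\rangle v$ satisfies \eqref{energy_elliptic}. Hence some $L_u$ has a simple eigenvalue close to $\mu$, with eigenfunction close to $v$, while all its other eigenvalues are as large in modulus as we wish.

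\subsection{Connections with the Navier-Stokes equations}

Tao \cite{tao} constructed a blow-up for an averaged Navier-Stokes equation which retains the energy identity. His example shows that a regularity proof has to use finer structure of the nonlinearity. A natural candidate is the fact that $(u\cdot\nabla)v$ is transport by an incompressible flow. For arguments which treat the drift as given, the next theorem shows that this fact adds no closed scale-invariant constraint on individual solutions. This is so even if the drift is small in the energy class and almost of Type I.

\begin{theorem}\label{thm_NS}
Let $\Omega=\R^3$, let $\epsilon>0$, and let $\omega$ be as in Theorem \ref{thm_universal}. There is a smooth divergence-free drift $u$ on $\R^3\times(-\infty,0)$, bounded on compact time intervals, with
\[
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tH^1_x}\leq\epsilon,\qquad
|u(x,t)|\leq\frac{\omega(|x|+\sqrt{-t})}{|x|+\sqrt{-t}},
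\]
such that for any $a<b<0$ and any $v\in C([a,b];H)$ the following are equivalent.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item There are $r_j\to0$ such that the solutions of \eqref{oseen} with drifts $u_{r_j}$ and value $v(a)$ at time $a$ converge to $v$ in $C([a,b];H)$.
\item $v\in L^2(a,b;V)$, and \eqref{energy} holds for all $a\leq s\leq t\leq b$.
\end{enumerate}
\end{theorem}

In particular, this one drift reproduces any compact time segment of Tao's solution before its blow-up time.

Our results are linear, and they do not decide the regularity problem for $u=v$. Blow-up with a smooth force was recently announced by OpenAI; see Lei and Ren \cite{lr}. For the present state of the axi-symmetric problem, where the known criteria do use the coupling between the drift and the solution, see Li, Liu and Zhang \cite{llz}.

\subsection{Lower dimension $n=2$}

The construction uses $n\geq3$ in three ways. Curves have zero capacity, they can avoid each other, and a shear flow is constant in two independent directions. We do not know whether Theorems \ref{thm_parabolic} and \ref{thm_elliptic} hold for $n=2$.

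\subsection{Organization of the paper}

Section \ref{sec_drift} contains the construction on which all four theorems rest. Theorems \ref{thm_parabolic} and \ref{thm_universal} are proved in Section \ref{sec_para}, Theorem \ref{thm_NS} in Section \ref{sec_NS}, and Theorem \ref{thm_elliptic} in Section \ref{sec_elli}.

\section{Construction of the drifts}\label{sec_drift}

We have to control many solutions with the same drift. Let $\M=\R^{k\times n}$, and regard a $k$-tuple $v=(v_1,\ldots,v_k)$ of vector fields as an $\M$-valued function with rows $v_i$. Differential operators act row by row. For $\ell\in\R^k$ and $\nu\in\R^n$, the matrix $\ell\otimes\nu\in\M$ has rows $\ell_i\nu$. We write $[f,v]$ for the $k\times k$ matrix with entries $\langle f_i,v_j\rangle$, and $\sym$ for the symmetric part. Throughout this section $n\geq3$. Its main result is

\begin{theorem}\label{main}
Let $v\in V^k$ have linearly independent rows, and let $f\in(V')^k$ be such that
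\[
Q:=\sym[f,v]-[-\Delta v,v]
\]
is positive semidefinite. For any $\epsilon>0$ there exist $u\in\D$ and $w\in\D^k$ with
\[
\|w-v\|_2+\|L_uw-f\|_{V'}<\epsilon.
\]
\end{theorem}

We deduce it from a statement about forces which do no work on any row of $v$.

\begin{theorem}\label{nowork}
Let $v\in\D^k$ have linearly independent rows, and let $g\in C_c^\infty(\Omega;\M)$ satisfy $[g,v]=0$. For any $\epsilon>0$ there exist $u\in\D$ and $w\in\D^k$ with
\[
\|w-v\|_{H^1}+\|(u\cdot\nabla)w-g\|_{V'}<\epsilon.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Adding a small positive multiple of $v$ to $f$, we may assume that $Q$ is positive definite. By density we may then assume that $v,f\in\D^k$.

Call a smooth $\M$-valued function $\zeta$ on the unit ball $B_1$ \emph{nondegenerate} if
\[
u\longmapsto[(u\cdot\nabla)\zeta,\zeta]
\]
maps the divergence-free test fields in $B_1$ onto the antisymmetric $k\times k$ matrices. This property is open in $C^1$ and is preserved when $\zeta$ is multiplied on the left by an invertible matrix.

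There is a nondegenerate $\zeta$ whose rows are linearly independent divergence-free test fields. This is trivial for $k=1$. Otherwise, assign a different point of $B_1$ to each pair $i<j$. Arrange that near this point $\zeta_i=x_1\e_3$, $\zeta_j=x_2\e_3$, and the other rows vanish. If an antisymmetric matrix $N$ is orthogonal to the range of the map above, then the field $X_a=\sum_{i,j}N_{ij}\,\partial_a\zeta_i\cdot\zeta_j$ is curl-free. At the point assigned to $i<j$, we get $0=\partial_2X_1-\partial_1X_2=2N_{ij}$. Hence $N=0$. After multiplying $\zeta$ by an invertible matrix, we may assume that $[-\Delta\zeta,\zeta]=Q$.

Fix $x_0\in\Omega$ and set
\[
v^\rho:=v+\rho^{1-n/2}\zeta\Big(\frac{x-x_0}{\rho}\Big).
\]
As $\rho\to0$, we have $v^\rho\to v$ in $L^2$ and $[-\Delta v^\rho,v^\rho]\to[-\Delta v,v]+Q$. Therefore
\[
K_\rho:=\big(\sym[f+\Delta v^\rho,v^\rho]\big)\,[v^\rho,v^\rho]^{-1}\longrightarrow0.
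\]
Also $\rho^{n/2-1}v^\rho(x_0+\rho\,\cdot)\to\zeta$ in $C^1(B_1)$, so this function is nondegenerate for small $\rho$. Fix such a $\rho$ with $\|v^\rho-v\|_2+\|K_\rho v^\rho\|_2<\epsilon/2$. Choose $u_0\in\D$ so that $[(u_0\cdot\nabla)v^\rho,v^\rho]$ is the antisymmetric part of $[f+\Delta v^\rho,v^\rho]$. Then
\[
g:=f+\Delta v^\rho-(u_0\cdot\nabla)v^\rho-K_\rho v^\rho
\]
satisfies $[g,v^\rho]=0$. Let $u,w$ be given by Theorem \ref{nowork} for $v^\rho$ and $g$. We have
\[
L_{u_0+u}w-f=L_{u_0}(w-v^\rho)+\big((u\cdot\nabla)w-g\big)-K_\rho v^\rho.
\]
Since $u_0$ is already fixed, the first two terms can be made arbitrarily small in $V'$.
\end{proof}

The idea behind Theorem \ref{nowork} is as follows. A drift can move momentum, at no cost, along directions in which $w$ is constant. The pressure can move normal momentum across a shear layer, and thereby between regions in which $w$ has different values. These two operations generate every force which does no work. Moreover, the necessary regions can be inserted into $v$ at negligible cost in $H^1$. We state these facts as three lemmas.

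Given $w\in\D^k$, a \emph{free term} for $w$ is a function
\[
\partial_eF\otimes d,\qquad F\in C_c^\infty(\Omega;\R^k),\quad e,d\in\R^n,
\]
for which there is a unit vector $\kappa$, orthogonal to $e$ and $d$, such that $\partial_ew=\partial_\kappa w=0$ near $\supp F$. There are two sources of free terms.

\begin{enumerate}[leftmargin=*,label=\textup{[F\arabic*]}]
\item If $w$ is constant on a connected open set $O$, then every function in $C_c^\infty(O;\M)$ with integral zero is a finite sum of free terms. Indeed, each entry is the divergence of a test field in $O$, and $\kappa$ exists because $n\geq3$.
\item If $|\nu|=1$ and $w$ depends only on $x\cdot\nu$ near the support of $p\in C_c^\infty(\Omega;\R^k)$, then $\nabla p-\partial_\nu p\otimes\nu$ is a finite sum of free terms. Indeed, it equals $\sum_e\partial_ep\otimes e$, where $e$ runs over an orthonormal basis of $\nu^\perp$. For $\kappa$ we take another vector of this basis.
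\end{enumerate}

\begin{lemma}\label{free}
Let $h$ be a finite sum of free terms for $w\in\D^k$. For any $\epsilon>0$ there exist $u\in\D$ and $w'\in\D^k$ with $\|w'-w\|_{H^1}+\|(u\cdot\nabla)w'-h\|_{H^{-1}}<\epsilon$.
\end{lemma}

\begin{lemma}\label{algebra}
Let $c_\alpha,g_\alpha\in\M$ be finitely many matrices with
\begin{equation}\label{balance}
\sum_\alpha g_\alpha=0,\qquad\sum_\alpha g_\alpha c_\alpha^T=0.
\end{equation}
Then there are finitely many $c_\beta^\pm\in\M$, $\ell_\beta\in\R^k$ and unit vectors $\nu_\beta\in\R^n$ such that $(c_\beta^+-c_\beta^-)\nu_\beta=0$ and
\begin{equation}\label{decomposition}
\sum_\alpha g_\alpha\,\delta_{c_\alpha}
=\sum_\beta(\ell_\beta\otimes\nu_\beta)\big(\delta_{c_\beta^-}-\delta_{c_\beta^+}\big)
\end{equation}
as $\M$-valued measures on $\M$.
\end{lemma}

\begin{lemma}\label{surgery}
Let $v\in\D^k$, $r\leq1$ and $B_{2r}(x_0)\subset\Omega$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
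\item There is $v'\in\D^k$, equal to $v(x_0)$ in $B_r(x_0)$ and to $v$ outside $B_{2r}(x_0)$, with $\|v'-v\|_{H^1}\leq C(v)r^{n/2}$.
\item Let $Y:\R^n\to\M$ be smooth with divergence-free rows. There is $v'\in\D^k$, equal to $Y((x-x_0)/r)$ in $B_r(x_0)$ and to $v$ outside $B_{2r}(x_0)$, with $\|v'-v\|_{H^1}\leq C(v,Y)r^{n/2-1}$.
\item Let $\gamma\subset\Omega$ be a simple polygonal arc, and suppose that $v$ equals the same constant $c$ near both endpoints. Let $K$ be a compact set which meets $\gamma$ at most in its endpoints. There is $v'\in\D^k$, arbitrarily close to $v$ in $H^1$, with $v'=c$ near $\gamma$ and $v'=v$ near $K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nowork}]
Each of the following steps makes an arbitrarily small error, after the choices in the earlier steps have been fixed.

\smallskip
\noindent\textbf{Step 1: The total force.} We may assume that $\int g=0$. To see this, consider the vector-valued test functions which are orthogonal to $v_1,\ldots,v_k$ and to all constants. If $\xi\in H^1_0(\Omega)$ annihilates them, then $\xi$ is a linear combination of the $v_i$ and a constant. The constant belongs to $H_0^1(\Omega)$, so it is zero. Thus $\xi$ annihilates each row of $g$. By the Hahn-Banach theorem, each row of $g$ is an $H^{-1}$ limit of such test functions.

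\smallskip
\noindent\textbf{Step 2: Discretization.} Choose $0\leq\chi\in C_c^\infty(\Omega)$ which is positive on the supports of $v$ and $g$. The fields $v_1,\ldots,v_k,\e_1,\ldots,\e_n$ are linearly independent in $L^2(\chi\,dx)$. Let $x_\alpha$ run over $h\Z^n\cap\supp\chi$, and set
\[
c_\alpha:=v(x_\alpha),\qquad g_\alpha:=h^n\big(g+\chi(M_hv+C_h)\big)(x_\alpha),
\]
with $M_h\in\R^{k\times k}$ and $C_h\in\M$. The conditions \eqref{balance} form a linear system for $(M_h,C_h)$. As $h\to0$, its matrix tends to an invertible Gram matrix and its right-hand side tends to zero. Hence it has a solution for small $h$, and $(M_h,C_h)\to0$.

Let $0<\sigma<1/4$. By Lemma \ref{surgery}(1), we can make $v$ equal to $c_\alpha$ on each ball $P_\alpha:=B_{\sigma h}(x_\alpha)$. There are $O(h^{-n})$ modifications with disjoint supports, so the total change in $H^1$ is $O(\sigma^{n/2})$, uniformly in $h$. Let $\rho_\alpha\in C_c^\infty(P_\alpha)$ be rescaled copies of a fixed function, with integral one. For fixed $\sigma$, the functions
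\[
g^h:=\sum_\alpha g_\alpha\rho_\alpha
\]
are uniformly bounded, are supported in a fixed compact set, and converge weakly to $g$. They therefore converge in $H^{-1}$. We fix first $\sigma$ and then $h$.

\smallskip
\noindent\textbf{Step 3: Shear layers.} Apply Lemma \ref{algebra}. Let $\varrho$ be smooth, with $\varrho(s)=0$ for $s\leq-1/4$ and $\varrho(s)=1$ for $s\geq1/4$. The rows of
\[
Y_\beta(x):=c_\beta^-+\varrho(x\cdot\nu_\beta)(c_\beta^+-c_\beta^-)
\]
are divergence-free, because $(c_\beta^+-c_\beta^-)\nu_\beta=0$. By Lemma \ref{surgery}(2), we insert a rescaled copy of $Y_\beta$ in a very small ball $B_\beta$. We make these modifications away from each other and from the $P_\alpha$. Each $B_\beta$ contains two open caps $P_\beta^\pm$ on which the field equals $c_\beta^\pm$. We call the convex sets $P_\alpha$ and $P_\beta^\pm$ \emph{plateaus}.

\smallskip
\noindent\textbf{Step 4: Connections.} Join every two plateaus which carry the same value by a simple polygonal arc in $\Omega$. Since $n\geq3$, the arcs can be chosen pairwise disjoint. Let $\Sigma$ be their union. It may cross other plateaus and layers, so we first move the forces away from it.

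Since $\Sigma$ is a closed null set, we can change each $\rho_\alpha$ slightly in $L^2$, keeping its integral, so that it is supported in $P_\alpha\setminus\Sigma$. The projection of $\Sigma$ onto $\nu_\beta^\perp$ is closed and nowhere dense. Hence we can choose
\[
\pi_\beta(x)=\phi(x^\perp)\psi(x\cdot\nu_\beta)\in C_c^\infty(B_\beta\setminus\Sigma),
\]
where $x^\perp$ is the projection of $x$ onto $\nu_\beta^\perp$, $\int\phi=1$, and $\psi=1$ on a neighborhood of the layer between the caps. Then
\[
\partial_{\nu_\beta}\pi_\beta=\rho_\beta^--\rho_\beta^+,\qquad
\rho_\beta^\pm\in C_c^\infty(P_\beta^\pm\setminus\Sigma),\qquad\int\rho_\beta^\pm=1.
\]

For each plateau $P$, the set $P\setminus\Sigma$ is connected. Choose a compact connected set $K_P\subset P$ which contains the support of the corresponding function $\rho$ and the endpoints of arcs lying in $P$, but no other point of $\Sigma$. Now apply Lemma \ref{surgery}(3) to the arcs one after another. Each time, let $K$ be the union of the other arcs, the sets $K_P$, and the supports of the $\pi_\beta$.

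We obtain $w\in\D^k$, close to $v$ in $H^1$, with two properties. Near $\supp\pi_\beta$, it depends only on $x\cdot\nu_\beta$. For each plateau value $c$, it equals $c$ on a connected open set $O_c$ which contains all the sets $K_P$ belonging to that value.

\smallskip
\noindent\textbf{Step 5: The pressure.} Put $p_\beta:=\ell_\beta\pi_\beta$ and $p:=\sum_\beta p_\beta$. Then
\begin{align*}
g^h-\nabla p={}&\Big(\sum_\alpha g_\alpha\rho_\alpha-\sum_\beta(\ell_\beta\otimes\nu_\beta)(\rho_\beta^--\rho_\beta^+)\Big)\\
&-\sum_\beta\big(\nabla p_\beta-\partial_{\nu_\beta}p_\beta\otimes\nu_\beta\big).
\end{align*}
Group the terms in the first line according to the value $c$ of their plateau. Each group is supported in $O_c$, and has integral zero by \eqref{decomposition}. Thus [F1] applies to the first line and [F2] to the second. Since $\nabla p=0$ in $(V')^k$, Lemma \ref{free} completes the proof.
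\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{free}]
It suffices to find $U\in\D$ and $Z\in\D^k$ with
\begin{equation}\label{UZ}
(U\cdot\nabla)w=0,\qquad\|(U\cdot\nabla)Z-h\|_{H^{-1}}\ \text{ arbitrarily small}.
\end{equation}
Indeed, $u=U/\delta$ and $w'=w+\delta Z$ then satisfy $(u\cdot\nabla)w'=(U\cdot\nabla)Z$, and we can take $\delta$ as small as we like.

Consider one free term $\partial_eF\otimes d$, and put $\vartheta=\lambda\kappa\cdot x$. For a test function $\phi$ and a vector $b\perp\kappa$, define
\[
T_\lambda(\phi,b):=\lambda^{-1}(b\,\partial_\kappa-\kappa\,\partial_b)(\phi\sin\vartheta)
=\phi\,b\cos\vartheta+\lambda^{-1}(b\,\partial_\kappa\phi-\kappa\,\partial_b\phi)\sin\vartheta.
\]
This field is divergence-free. Choose a cutoff $a$ which equals one near $\supp F$ and is supported where $\partial_ew=\partial_\kappa w=0$. Let $u_\lambda:=T_\lambda(2a,e)$, and let $z_\lambda$ have rows $T_\lambda(F_i,d)$. Both are uniformly bounded, and $u_\lambda\rightharpoonup0$ in $L^2$ as $\lambda\to\infty$.

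Since $u_\lambda$ takes values in the span of $e$ and $\kappa$, we have $(u_\lambda\cdot\nabla)w=0$. Near $\supp F$ we have $u_\lambda=2e\cos\vartheta$, and $\partial_e\vartheta=0$. Hence
\[
(u_\lambda\cdot\nabla)z_\lambda=2\cos^2\vartheta\;\partial_eF\otimes d+O(\lambda^{-1}).
\]
This converges to $\partial_eF\otimes d$ weakly in $L^2$ with fixed compact support, and thus strongly in $H^{-1}$.

We add the terms of $h$ one at a time, starting from $U=0$ and $Z=0$. Given $U,Z$ for the previous terms, replace them by $U+s^{-1}u_\lambda$ and $Z+sz_\lambda$. The first condition in \eqref{UZ} is preserved, and there are two cross terms. Since $\divr U=0$,
\[
\|s(U\cdot\nabla)z_\lambda\|_{H^{-1}}\leq s\|U\|_2\|z_\lambda\|_\infty,
\]
which is small for small $s$, uniformly in $\lambda\geq1$. For fixed $s$, the other term $s^{-1}(u_\lambda\cdot\nabla)Z$ tends to zero in $H^{-1}$ as $\lambda\to\infty$. This proves \eqref{UZ}.
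\end{proof}

\begin{proof}[Proof of Lemma \ref{algebra}]
A linear functional on the vector space of finitely supported $\M$-valued measures on $\M$ is given by an arbitrary function $\xi:\M\to\M$. Suppose that it annihilates every measure of the form on the right of \eqref{decomposition}. We must show that it annihilates the left side. By the first condition in \eqref{balance}, we may assume that $\xi(0)=0$.

The assumption says that $c\nu=c'\nu$ implies $\xi(c)\nu=\xi(c')\nu$. Thus, for every $\nu\neq0$, there is $F_\nu:\R^k\to\R^k$ with
\[
\xi(c)\nu=F_\nu(c\nu),\qquad F_\nu(0)=0.
\]
The columns of $c$ can be chosen independently. For $a\neq b$, $s\in\R$ and $y,y'\in\R^k$, we therefore have
\[
F_{\e_a}(y)+sF_{\e_b}(y')=F_{\e_a+s\e_b}(y+sy').
\]
Taking $y'=0$ gives $F_{\e_a+s\e_b}=F_{\e_a}$. Taking $y=0$ and $s=1$ then gives $F_{\e_b}=F_{\e_a}$. The identity now says that this common function is linear. Hence $\xi(c)=Mc$ for some $M\in\R^{k\times k}$, and
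\[
\sum_\alpha g_\alpha:\xi(c_\alpha)=M:\sum_\alpha g_\alpha c_\alpha^T=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{surgery}]
We work row by row and extend $v$ by zero. For an antisymmetric matrix field $\Psi$, the vector field $(\divr\Psi)_a=\sum_b\partial_b\Psi_{ab}$ is divergence-free.

For (1) and (2), let $x_0=0$. A smooth divergence-free field $y$ on $\R^n$ equals $\divr\Psi$, where
\[
\Psi_{ab}=m_ax_b-m_bx_a,\qquad m(x)=\int_0^1t^{n-2}y(tx)\,dt.
\]
If $\eta$ is a standard cutoff between $B_r$ and $B_{2r}$, then
\[
\|\divr(\eta\Psi)\|_{H^1}\leq Cr^{n/2-1}\sum_{j=0}^2r^j\sup_{B_{2r}}|\nabla^jy|.
\]
Set $v'=v+\divr(\eta\Psi)$, with $y=v(0)-v$ in case (1) and $y=Y(\cdot/r)-v$ in case (2).

For (3), first use (2) to make the field equal to $c$ in very small balls around the interior vertices of $\gamma$. Consider one edge, say on the $x_1$-axis, and write $x'=(0,x_2,\ldots,x_n)$. For $y=c-v$, define
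\[
m_1=\int_0^1t^{n-2}y_1(x_1\e_1+tx')\,dt,\qquad
m_a=\int_0^1t^{n-3}y_a(x_1\e_1+tx')\,dt\quad(a\geq2),
\]
and $\Psi_{ab}=m_ax'_b-m_bx'_a$. We have $\divr m=0$, as well as
\[
(n-1+x'\cdot\nabla)m_1=y_1,\qquad(n-2+x'\cdot\nabla)m_a=y_a\quad(a\geq2).
\]
These identities give $\divr\Psi=y$. Moreover, $|\Psi|\leq C|x'|$ near the edge, and $\Psi$ vanishes in fixed balls around its two ends.

For small $\tau$, take a logarithmic cutoff $\eta=\eta(|x'|)$ which equals one for $|x'|\leq\tau^2$ and zero for $|x'|\geq\tau$, with $|\nabla^j\eta|\leq C|x'|^{-j}|\log\tau|^{-1}$ for $j=1,2$. Add $\divr(\eta\Psi)$ to $v$ in the cylinder between the two ends. The result is smooth and equals $c$ near the edge. The square of the $H^1$ norm of the change is at most
\[
C\tau^{n-1}+\frac{C}{|\log\tau|^2}\int_{\tau^2}^\tau s^{n-4}\,ds,
\]
which tends to zero because $n\geq3$. The change vanishes in the fixed balls around the ends. For small $\tau$, its support therefore avoids $K$ and the other edges. We repeat this for each edge.
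\end{proof}

\section{The evolution in the parabolic case}\label{sec_para}

We use the Trotter-Kato theorem \cite[Theorem III.4.8]{en} in the following form. Let $-L_j$ and $-L$ generate strongly continuous contraction semigroups. If $(1+L_j)^{-1}\to(1+L)^{-1}$ strongly, then the semigroups converge.

\begin{proof}[Proof of Theorem \ref{thm_parabolic}]
Each $S^u$ is admissible, and \eqref{energy} passes to the limit by weak lower semicontinuity. This proves necessity.

Conversely, let $S$ be admissible, with generator $-L$. For $v\in D(L)$, the averages $\bar v_t=t^{-1}\int_0^tS_sv\,ds$ belong to $V$ and converge to $v$ in $H$ as $t\to0$. By Jensen's inequality and \eqref{energy},
\[
\|\nabla\bar v_t\|_2^2\leq\frac{\|v\|_2^2-\|S_tv\|_2^2}{2t}\longrightarrow\langle Lv,v\rangle.
\]
Hence $D(L)\subset V$, and $\|\nabla v\|_2^2\leq\langle Lv,v\rangle$ on $D(L)$.

Let $(f_i)$ be an orthonormal basis of $H$, and let $v_i=(1+L)^{-1}f_i$. Theorem \ref{main} applies to $v_1,\ldots,v_k$ with the forces $Lv_1,\ldots,Lv_k$. It gives $u_k\in\D$ and $w_1,\ldots,w_k\in\D$ with
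\[
\|w_i-v_i\|_2\leq\frac1k,\qquad\|(1+L_{u_k})w_i-f_i\|_{V'}\leq\frac1k.
\]
Since $\langle(1+L_u)w,w\rangle=\|w\|_{H^1}^2$, the map $(1+L_u)^{-1}:V'\to V$ has norm at most one for every $u\in\D$. Therefore
\[
\|(1+L_{u_k})^{-1}f_i-(1+L)^{-1}f_i\|_2\leq\frac2k,\qquad i\leq k.
\]
The resolvents converge strongly, and so $S^{u_k}\to S$.
\end{proof}

To combine many drifts into one, we need a weak-strong stability estimate.

\begin{lemma}\label{stability}
On $\R^n$, let $v$ be a Leray-Hopf solution of \eqref{oseen} with drift $u$, and let $w$ be the solution with drift $u'$. Assume either that both drifts are bounded, possibly time-dependent, or that $u\in L^2+L^\infty$ and $u',w(0)\in\D$. Then
\[
\|v(t)-w(t)\|_2^2\leq\|v(0)-w(0)\|_2^2+\frac12\int_0^t\!\int|u-u'|^2|w|^2\,dx\,ds.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_universal}]
Choose a sequence $(U_j)\subset\D$ which is dense in $\D$ for the supremum norm, and in which each term is repeated infinitely often. By Theorem \ref{thm_parabolic} and the first case of Lemma \ref{stability}, every admissible semigroup is the limit of a subsequence of $(S^{U_j})$.

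Let $(f_i)\subset\D$ be dense in $H$. The solutions $S^{U_j}_tf_i$ are continuous in time with values in every $H^m$. By the second case of Lemma \ref{stability}, there are $\delta_j>0$ with the following property. If a drift is within $\delta_j$ of $U_j$ in $L^2+L^\infty$, then each of its Leray-Hopf solutions satisfies
\begin{equation}\label{near}
\sup_{t\leq j}\|v(t)-S_t^{U_j}f_i\|_2\leq\|v(0)-f_i\|_2+\frac1j,\qquad i\leq j.
\end{equation}

We set
\[
u(x):=\sum_{j\geq1}r_j^{-1}U_j(x/r_j),
\]
where $r_j\to0$ are chosen inductively. As $r_j\to0$, the support of the $j$-th term shrinks to the origin, while the supremum of $|x|$ times its modulus does not change. We can thus make it vanish outside $B_{1/j}$ and bound it by $2^{-j}\omega(|x|)/|x|$. Its $L^q$ norm is $r_j^{n/q-1}\|U_j\|_q$, which we make at most $2^{-j}$ for $1\leq q\leq n-1/j$. This gives the stated regularity and bounds.

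Finally,
\[
\|u_{r_j}-U_j\|_{L^2+L^\infty}\leq\sum_{i<j}\frac{r_j}{r_i}\|U_i\|_\infty+\sum_{i>j}\Big(\frac{r_i}{r_j}\Big)^{n/2-1}\|U_i\|_2.
\]
If the sequence $(r_j)$ decreases fast enough, the right side is less than $\delta_j$ for every $j$. Let $v^j$ be a Leray-Hopf solution with drift $u_{r_j}$ and initial value $f$. By \eqref{near},
\[
\sup_{t\leq j}\|v^j(t)-S_t^{U_j}f\|_2\leq2\min_{i\leq j}\|f-f_i\|_2+\frac1j\longrightarrow0.
\]
It remains to pass to a subsequence along which $S^{U_j}\to S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stability}]
In both cases $w$ is a legitimate test function for $v$, and $\int((u-u')\cdot\nabla)w\cdot w=0$. Put $d=v-w$. The two equations give
\[
\frac{d}{dt}\langle v,w\rangle=-2\langle\nabla v,\nabla w\rangle-\int((u-u')\cdot\nabla)d\cdot w.
\]
Combining this with the energy inequalities for $v$ and $w$, we obtain
\[
\|d(t)\|_2^2+2\int_0^t\|\nabla d\|_2^2\leq\|d(0)\|_2^2+2\int_0^t\!\int|u-u'|\,|w|\,|\nabla d|.
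\]
Young's inequality finishes the proof.
\end{proof}

\begin{remark}\label{generic}
Fix $2\leq q<n$, and let $X$ be the closure of $\D$ in $L^q(\R^n)$. Let $\mathcal O_j$ be the set of $(u,x_0)\in X\times\R^n$ such that
\[
\|r\,u(x_0+r\,\cdot)-U_j\|_{L^2+L^\infty}<\delta_j\quad\text{for some }r<1/j.
\]
This set is open. For fixed $x_0$ its section is dense in $X$, as we see by adding $r^{-1}U_j((x-x_0)/r)$ to an element of $\D$. Letting $x_0$ run over a countable dense set and applying Baire's theorem, we find that a generic $u\in X$ has the blow-up property of Theorem \ref{thm_universal} at every point of a dense $G_\delta$ subset of $\R^n$.
\end{remark}

\section{A linear model for the Navier-Stokes equations}\label{sec_NS}

In this section $\Omega=\R^3$. Theorem \ref{thm_NS} follows from the next result by placing rescaled drifts in disjoint time intervals.

\begin{theorem}\label{paths}
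Let $v\in C([a,b];H)\cap L^2(a,b;V)$ satisfy \eqref{energy} for all $a\leq s\leq t\leq b$. For any $\epsilon>0$ there is a divergence-free $u\in C_c^\infty(\R^3\times(a,b))$ such that the solution $w$ of \eqref{oseen} with $w(a)=v(a)$ satisfies $\sup_{[a,b]}\|w-v\|_2<\epsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_NS}]
Choose a sequence $(U_j)$ which is dense, for the supremum norm, among the divergence-free fields in $C_c^\infty(\R^3\times(-\infty,0))$, with each term repeated infinitely often. Let $I_j\subset(-\infty,0)$ be a compact interval containing $[-j,-1/j]$ and the time support of $U_j$. Set
\[
u(x,t):=\sum_{j\geq1}r_j^{-1}U_j(x/r_j,t/r_j^2),
\]
where the $r_j$ decrease so fast that the intervals $r_j^2I_j$ are disjoint and tend to zero. The energy norm of the $j$-th term is at most $C_jr_j^{1/2}$. Its modulus is at most $C_j/(|x|+\sqrt{-t})$, and its support shrinks to the origin as $r_j\to0$. Both required bounds therefore hold if the $r_j$ are small enough.

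On $\R^3\times I_j$ we have $u_{r_j}=U_j$. Hence (2) implies (1), by Theorem \ref{paths} and Lemma \ref{stability}. The converse follows from weak lower semicontinuity in \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
We may assume that $v(b)\neq0$. Indeed, the case $v(a)=0$ is trivial. Otherwise, if $v(b)=0$, we stop at a time at which $\|v\|_2$ is positive and very small, and use the zero drift afterwards. The norms of $v$ and $w$ then remain small.

We first replace $v$ by a smooth path. Write $z=v/\|v\|_2$. By \eqref{energy} and the chain rule for continuous functions of bounded variation,
\[
\mu(t):=\|v(t)\|_2\exp\Big(\int_a^t\|\nabla z\|_2^2\,ds\Big)
\]
is non-increasing. Approximate $\mu$ uniformly by a smooth, positive, non-increasing function $\tilde\mu$. Approximate $z$ in $C([a,b];H)\cap L^2(a,b;V)$ by a smooth path $\tilde z$ in a finite-dimensional subspace of $\D$, with $\|\tilde z\|_2=1$. Such a path is obtained by mollifying in time, approximating by a polynomial with coefficients in $\D$, and normalizing. Then
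\[
\varphi(t):=\tilde\mu(t)\exp\Big(-\int_a^t\|\nabla\tilde z\|_2^2\,ds\Big)\tilde z(t)
\]
is uniformly close to $v$ in $H$, and $\langle\partial_t\varphi,\varphi\rangle+\|\nabla\varphi\|_2^2\leq0$.

Put $y=(\Delta\varphi-\partial_t\varphi)/\|\varphi\|_2$, so that $\langle y,\tilde z\rangle\geq0$. Define bounded operators on $H$ by
\[
A(t)f:=\langle f,\tilde z\rangle y-\langle f,y\rangle\tilde z+\langle y,\tilde z\rangle\langle f,\tilde z\rangle\tilde z.
\]
They are norm continuous in $t$, and
\[
\langle A(t)f,f\rangle\geq0,\qquad\partial_t\varphi-\Delta\varphi+A(t)\varphi=0.
\]

Let $\eta>0$, and take a partition $(t_j)$ of $[a,b]$. The semigroup $S^j$ generated by $\Delta-A(t_j)$ is admissible. If the partition is fine enough, Duhamel's formula gives
\[
\|\varphi(t)-S^j_{t-t_j}\varphi(t_j)\|_2<\eta\,(t_{j+1}-t_j),\qquad t\in[t_j,t_{j+1}].
\]
By Theorem \ref{thm_parabolic}, the same holds with $S^j$ replaced by $S^{u_j}$ for some $u_j\in\D$. Use the drift $u_j$ on $(t_j,t_{j+1})$. Since all the evolutions are contractions, the errors add up, and the solution starting from $v(a)$ stays within $\|v(a)-\varphi(a)\|_2+\eta(b-a)$ of $\varphi$.

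Finally, multiply each $u_j$ by a smooth time cutoff supported in $(t_j,t_{j+1})$. This changes the drift arbitrarily little in $L^2_tL^\infty_x$, and so, by Lemma \ref{stability}, it changes the solution arbitrarily little.
\end{proof}

\section{The elliptic case}\label{sec_elli}

\begin{proof}[Proof of Theorem \ref{thm_elliptic}]
Each $G_u$ satisfies \eqref{energy_elliptic} with equality. Necessity follows from weak compactness in $V$ and lower semicontinuity.

Conversely, let $G$ satisfy \eqref{energy_elliptic}. This condition is convex in $G$. Replacing $G$ by $(1-\delta)G+\delta G_0$ with small $\delta>0$, we may assume that $\langle f,Gf\rangle>0$ for $f\neq0$. In particular, $G$ is injective. By \eqref{energy_elliptic} and Poincar\'e's inequality,
\begin{equation}\label{uniform}
\|Gf\|_2+\|G_uf\|_2\leq C(\Omega)\|f\|_{V'},\qquad f\in H,\ u\in\D.
\end{equation}
The bound for $G_u=L_u^{-1}$ holds for all $f\in V'$.

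Let $(f_i)$ be an orthonormal basis of $H$, and let $\Pi_k$ be the projection onto its first $k$ vectors. The inclusion $H\subset V'$ is compact, so $\|1-\Pi_k\|_{H\to V'}\to0$. Given $\epsilon>0$, we can therefore use \eqref{uniform} to fix $k$ with
\[
\|(G_u-G)(1-\Pi_k)\|_{H\to H}<\epsilon\qquad\text{for every }u\in\D.
\]
Apply Theorem \ref{main} to $v_i=Gf_i$ and the forces $f_i$, $i\leq k$. Its hypothesis is exactly \eqref{energy_elliptic} on the range of $\Pi_k$. For the resulting $u$ and $w$,
\[
\|G_uf_i-Gf_i\|_2\leq C(\Omega)\|f_i-L_uw_i\|_{V'}+\|w_i-v_i\|_2,
\]
and the right side can be made less than $\epsilon/k$. Hence $\|G_u-G\|_{H\to H}<2\epsilon$.
\end{proof}

\end{document}
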